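\documentclass[11pt,leqno,twoside]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{Moving the Net of a Substitution Tiling onto a Lattice by a Single Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\absolute}[1]{\left|{#1}\right|}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\one}{{\mathbf{1}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give one short proof of two theorems of Solomon: the separated net of a primitive substitution tiling is biLipschitz to the integer lattice, and for a Pisot substitution it is a bounded displacement of a multiple of that lattice. The proof works in every dimension and needs no regularity of the boundaries of the tiles. It uses neither the criterion of Burago and Kleiner nor that of Laczkovich. Both conclusions are read off from the flow of one explicit vector field, followed by Hall's marriage theorem.
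\end{abstract}

\section{Introduction}

\begin{Definition}
A \emph{separated net} is a set $Y\subseteq\R^d$ such that the distances between its distinct points are bounded away from zero and the function $\dist(\cdot,Y)$ is bounded on $\R^d$.
\end{Definition}

\begin{definition}
A map $\Phi$ between subsets of $\R^d$ is \emph{$L$-biLipschitz} if
\[L^{-1}\norm{y-y'}\le\norm{\Phi(y)-\Phi(y')}\le L\norm{y-y'}\]
for all $y,y'$ in its domain. It is a \emph{bounded displacement} if $\norm{\Phi(y)-y}$ is bounded.
\end{definition}

Gromov \cite{Gr93} asked whether all separated nets in $\R^d$ admit a biLipschitz bijection onto $\Z^d$. Burago and Kleiner \cite{BK98} and McMullen \cite{McM98} found counterexamples, and this turned attention to nets with more structure. A separated net \emph{corresponds} to a tiling if it is formed by choosing one point in each tile, with different points for different tiles. We consider tilings generated by a substitution $H$ with inflation constant $\xi$, and write $\lambda_2$ for an eigenvalue of second largest modulus of its matrix (see Section \ref{sec:def}). We prove the following.

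\begin{thm}\label{main1}
If a separated net $Y$ corresponds to a primitive substitution tiling of $\R^d$, then there is a biLipschitz bijection from $Y$ onto $\Z^d$.
\end{thm}

\begin{thm}\label{main2}
Let $H$ be a primitive substitution in $\R^d$ with $\absolute{\lambda_2}<\xi^{d-1}$. There is a $\beta>0$ such that every separated net corresponding to a substitution tiling of $H$ is mapped bijectively onto $\beta\Z^d$ by a bounded displacement. This applies in particular to every \emph{Pisot} substitution, that is, whenever $\absolute{\lambda_2}<1$.
\end{thm}

\begin{cor}\label{Penrose}
A separated net that corresponds to a Penrose tiling is a bounded displacement of $\beta\Z^2$ for some $\beta>0$.
\end{cor}

The main results of Solomon's paper \cite{S11} are Theorem \ref{main1} for $d=2$, the Pisot case of Theorem \ref{main2}, and the corollary, which had also been sketched in \cite{DSS95}. Aliste-Prieto, Coronel and Gambaudo \cite{ACG13} proved rectifiability for linearly repetitive nets in all dimensions, and bounded displacement for $\absolute{\lambda_2}<\xi$. Solomon \cite{S14} then reached the threshold $\xi^{d-1}$ for tiles that are biLipschitz to balls, and showed that it cannot be raised in general. A recent survey is \cite{SS26}.

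These papers treat the two theorems separately, and each proof has two substantial parts. For Theorem \ref{main1}, one estimates the number of points in large cubes and applies the criterion of Burago and Kleiner \cite{BK02}. That criterion rests on a piecewise construction of maps with prescribed Jacobian, carried out in \cite{ACG13} with a lemma of Rivi\`ere and Ye \cite{RY96}. For Theorem \ref{main2}, one decomposes an arbitrary union of cubes into supertiles, bounds the number of pieces by the size of the boundary, and applies the criterion of Laczkovich \cite{L92}.

Here we count points only in supertiles, where the count is an entry of a matrix power, and we use neither criterion. The excess of points in a supertile is represented by a smooth bump. As a parameter $t$ grows, each bump widens and slides to the centre of the parent supertile, where it merges with its siblings. The motion is explicit, so it comes with an explicit velocity field. This field has size $O(t^{-\delta})$ and derivative $O(t^{-1-\delta})$, where $\delta$ is determined by $\lambda_2$. The second bound is integrable when $\delta>0$, which gives Theorem \ref{main1}. The first is integrable when $\delta>1$, which gives Theorem \ref{main2}. Beyond basic facts on ordinary differential equations, the only tools are the Perron--Frobenius theorem and Hall's theorem.

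Several ingredients are borrowed. Integrating the velocity field of a path of densities is Moser's method \cite{Mo65}; paths that smooth a density to a constant were used for this purpose in \cite{ASV03}. The plan of first equalizing volumes by a biLipschitz map and then applying Hall's theorem is that of \cite{McM98,BK02}. It has been carried out along other hierarchies, by composing maps of individual cells, in \cite{S10} and \cite{Ha26}. The count in supertiles is essentially that of \cite{S11,S14}, and a connection between bounded displacement and vector fields appears in \cite{ST08}. What we add is the explicit field of Proposition \ref{flow}, which replaces both criteria and all the estimates near boundaries.

\section{Basic Definitions}\label{sec:def}

A \emph{tile} is a subset of $\R^d$ homeomorphic to a closed $d$-dimensional ball. We use only that it is compact and is the closure of its nonempty interior. A \emph{tiling} of a set is a countable cover of it by tiles that lie in it and have disjoint interiors. We write $\mu$ for Lebesgue measure and $B(x,r)$ for a closed Euclidean ball.

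\subsection*{Substitutions and Supertiles}

Fix $\xi>1$ and finitely many tiles $S_1,\ldots,S_k$, called \emph{prototiles}.

\begin{definition}
A \emph{substitution} $H$ with \emph{inflation constant} $\xi$ assigns to each prototile a tiling of it by translates of the sets $\xi^{-1}S_i$. A \emph{supertile of level $m\ge0$} is a translate of some $\xi^mS_i$. For $m\ge1$, the rescaled rule $H$ cuts such a supertile into supertiles of level $m-1$, its \emph{children}. A tiling $\tau$ of $\R^d$ is a \emph{substitution tiling} of $H$ if every finite subset of $\tau$ is contained in $H^m(P)$ for some $m$ and some supertile $P$ of level $m$.
\end{definition}

The next fact is standard (see \cite{Ro04}); we recall its proof.

\begin{lem}\label{hierarchy}
For every substitution tiling $\tau$ there are tilings $\tau_0=\tau,\tau_1,\tau_2,\ldots$ of $\R^d$ such that $\tau_m$ consists of supertiles of level $m$ and $H(\tau_{m+1})=\tau_m$.
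\end{lem}

\begin{proof}
Enumerate $\tau$. Its first $j$ tiles belong to $H^{m_j}(P_j)$ for a supertile $P_j$ of level $m_j$, and $m_j\to\infty$. So, given $T\in\tau$ and $m$, the tile $T$ has an ancestor of level $m$ in $P_j$ for all large $j$. A supertile has only finitely many possible parents. Hence, along a diagonal subsequence, this ancestor is eventually constant for every $T$ and $m$. Let $\tau_m$ be the set of these limits. They cover $\R^d$, and any two of them belong to a common $H^{m_j-m}(P_j)$, so $\tau_m$ is a tiling. It is contained in the tiling $H(\tau_{m+1})$, and therefore equals it.
\end{proof}

\subsection*{The Substitution Matrix}

\begin{definition}
Group the prototiles into $n$ \emph{types}, so that prototiles of one type are congruent and the number $a_{ij}$ of pieces of type $i$ in $H(S)$ is the same for all prototiles $S$ of type $j$. The \emph{substitution matrix} is $A=(a_{ij})$, and $H$ is \emph{primitive} if some power of $A$ has only positive entries.
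\end{definition}

One may take each prototile as a type of its own, or use the classes under isometry called basic tiles in \cite{S11}. The proofs apply to any grouping. For primitive $H$, the Perron--Frobenius theorem says that the eigenvalues of $A$, listed with multiplicity, satisfy $\lambda_1>\absolute{\lambda_2}\ge\cdots\ge\absolute{\lambda_n}$, and that $Ap=\lambda_1p$ for a column vector $p$ with positive entries. If $n=1$ we put $\lambda_2=0$.

\begin{example}
The Penrose substitution on triangles has two types, with $A=\left[\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right]$ and $\lambda_2=(3-\sqrt5)/2$.
\end{example}

\section{Properties of Supertiles}

From now on $H$ is primitive, $\tau$ is a substitution tiling of $H$, and the tilings $\tau_m$ are those of Lemma \ref{hierarchy}. Let $s$ be the row vector of the volumes of the $n$ types, and let $\one=(1,\ldots,1)$. For $T\in\tau_m$ let $N(T)=\#H^m(T)$ be the number of tiles of $\tau$ in $T$. Define
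\[\alpha=\frac{\one p}{sp}>0,\qquad D(T)=N(T)-\alpha\mu(T).\]
All that we need to know about the substitution is the following.

\begin{prop}\label{discrepancy}
\begin{description}
\item[(a)] We have $\lambda_1=\xi^d$, and distinct tiles of $\tau_m$ meet in a null set. In particular, for $T'\in\tau_{m+1}$, the number $D(T')$ is the sum of $D(T)$ over the children $T$ of $T'$.
\item[(b)] If $\absolute{\lambda_2}<\xi^{d-\delta}$, then there is a constant $C$ such that
\begin{equation}\label{eq:D}
\absolute{D(T)}\le C\xi^{m(d-\delta)}\qquad\text{for all }m\ge0\text{ and }T\in\tau_m.
\end{equation}
\end{description}
\end{prop}

\begin{proof}
(a) Let $s^\circ$ be the row vector of the volumes of the interiors of the types. The children of a supertile cover it and have disjoint interiors, so $sA\ge\xi^ds$ and $s^\circ A\le\xi^ds^\circ$ entrywise. Multiplying by $p$ gives $\lambda_1=\xi^d$. Then $(sA-\xi^ds)p=0$, which forces $sA=\xi^ds$. Thus the volumes of the pieces of a supertile add up to its volume, and the pieces overlap in null sets. Any two tiles of $\tau$ are pieces of one supertile, so the claim holds for $\tau$, and hence for $\tau_m$.

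(b) If $T\in\tau_m$ has type $j$, then $N(T)=(\one A^m)_j$ and $\mu(T)=(sA^m)_j$. So $D(T)=(qA^m)_j$, where $q=\one-\alpha s$. By the choice of $\alpha$, the vector $q$ lies in the space $\{x:xp=0\}$. This space is invariant under $x\mapsto xA$ and complementary to the eigenvector $s$, so the eigenvalues of $A$ on it are $\lambda_2,\ldots,\lambda_n$. The spectral radius formula now gives \eqref{eq:D}.
\end{proof}

\section{The Main Results}

We first deform the space so that the volume of each supertile of a fixed level becomes proportional to the number of tiles in it.

\begin{prop}\label{flow}
Suppose that \eqref{eq:D} holds with some $\delta>0$. Then there are a level $\ell$ and a biLipschitz bijection $F:\R^d\to\R^d$ such that
\[\alpha\mu(F(T))=N(T)\qquad\text{for every }T\in\tau_\ell.\]
If $\delta>1$, then $F$ is also a bounded displacement.
\end{prop}

\begin{proof}
Choose $\rho,R>0$ such that every $T\in\tau_m$ has diameter at most $R\xi^m$ and contains a ball $B(c_T,\rho\xi^m)$ in its interior. Fix a smooth function $\varphi$ supported in $B(0,\rho)$ with $\int\varphi=1$. Below, $\nabla$ and $\dv$ act on the space variable, and $C$ denotes constants independent of $m$, $t$ and $x$.

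\medskip\noindent\emph{The moving bumps.}
Let $T\in\tau_m$ have parent $T'\in\tau_{m+1}$. As $t$ runs through $I_m=[\xi^m,\xi^{m+1}]$, let the point $\gamma_T(t)$ move with constant velocity $b_T$ from $c_T$ to $c_{T'}$. Both points lie in $T'$, so $\norm{b_T}\le R\xi/(\xi-1)$. For $t\in I_m$ and $x\in\R^d$ put $z_T=(x-\gamma_T(t))/t$ and
\begin{align*}
u(t,x)&=\alpha+\sum_{T\in\tau_m}D(T)\,t^{-d}\varphi(z_T),\\
w(t,x)&=\sum_{T\in\tau_m}D(T)\,t^{-d}\varphi(z_T)\,(b_T+z_T).
\end{align*}
At $t=\xi^{m+1}$ the bumps $t^{-d}\varphi(z_T)$ of the children of $T'$ all coincide with that of $T'$, and their coefficients add up to $D(T')$. So the definitions of $u$ on $I_m$ and $I_{m+1}$ agree there; $w$ is allowed to jump. On each $I_m$ we have
\begin{equation}\label{eq:continuity}
\partial_tu+\dv w=0,
\end{equation}
because both $-\partial_t\big(t^{-d}\varphi(z_T)\big)$ and $\dv\big(t^{-d}\varphi(z_T)(b_T+z_T)\big)$ are equal to
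\[t^{-d-1}\big(d\cdot\varphi(z_T)+\langle(\nabla\varphi)(z_T),\,b_T+z_T\rangle\big).\]

The term of $T$ vanishes unless $\norm{z_T}\le\rho$, in which case $\norm{x-c_T}\le(\rho+R)\xi^{m+1}$. Since the balls $B(c_T,\rho\xi^m)$ are disjoint, only boundedly many terms contribute at any $(t,x)$. By \eqref{eq:D} each term is $O(t^{-\delta})$, and differentiating it in $x$ brings a factor $1/t$. Hence
\[\absolute{u-\alpha}+\norm{w}\le Ct^{-\delta},\qquad\norm{\nabla u}+\norm{\nabla w}\le Ct^{-1-\delta}.\]
Fix $t_0=\xi^\ell$ so large that $u\ge\alpha/2$ for $t\ge t_0$. For these $t$ the vector field $v=w/u$ satisfies
\begin{equation}\label{eq:v}
\norm{v}\le Ct^{-\delta},\qquad\norm{\nabla v}\le Ct^{-1-\delta}.
\end{equation}
At time $t_0$ the bump of $T\in\tau_\ell$ has integral $1$ and is supported in the interior of $T$. So the measure $\nu=u(t_0,x)\,dx$ satisfies
\begin{equation}\label{eq:mass}
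\nu(T)=\alpha\mu(T)+D(T)=N(T)\qquad\text{for }T\in\tau_\ell.
\end{equation}

\medskip\noindent\emph{The flow.}
The field $v$ is smooth on each $I_m\times\R^d$ with $m\ge\ell$, and it is bounded and Lipschitz in $x$. So the equations $\partial_tF_t(x)=v(t,F_t(x))$ and $F_{t_0}(x)=x$ define diffeomorphisms $F_t$ of $\R^d$ for all $t\ge t_0$. By Liouville's formula, $J_t=\det\nabla F_t$ satisfies $\partial_tJ_t(x)=(\dv v)(t,F_t(x))\,J_t(x)$. With \eqref{eq:continuity} this gives
\[\partial_t\big[u(t,F_t(x))J_t(x)\big]=\big(\partial_tu+\dv(uv)\big)(t,F_t(x))\,J_t(x)=0.\]
Therefore $F_t$ pushes $\nu$ forward to $u(t,x)\,dx$. Next, by \eqref{eq:v},
\begin{equation}\label{eq:gronwall}
\norm{\partial_t\big(F_t(x)-F_t(x')\big)}\le Ct^{-1-\delta}\norm{F_t(x)-F_t(x')}.
\end{equation}
For $x\ne x'$, the total variation of $t\mapsto\log\norm{F_t(x)-F_t(x')}$ is thus at most $\int_1^\infty Ct^{-1-\delta}dt=C/\delta$. So every $F_t$ is $L$-biLipschitz, with $L=e^{C/\delta}$.

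\medskip\noindent\emph{The limit.}
Put $G_t=F_t-F_t(0)$. Taking $x'=0$ in \eqref{eq:gronwall} gives $\norm{\partial_tG_t(x)}\le CL\norm{x}t^{-1-\delta}$, which is integrable in $t$. Hence $G_t$ converges pointwise, as $t\to\infty$, to an $L$-biLipschitz map $F$. For a continuous function $g$ with compact support,
\[\int g(G_t(x))\,d\nu(x)=\int g(x)\,u(t,x+F_t(0))\,dx.\]
The integrands on the left vanish outside a fixed ball, since $\norm{G_t(x)}\ge\norm{x}/L$. On the right, $u\to\alpha$ uniformly. In the limit we get $\int g\circ F\,d\nu=\alpha\int g\,d\mu$, that is, $F$ pushes $\nu$ forward to $\alpha\mu$. The image of $F$ is closed and its complement is null, so $F$ is a bijection. Now \eqref{eq:mass} gives $\alpha\mu(F(T))=\nu(T)=N(T)$.

Finally, if $\delta>1$, then \eqref{eq:v} gives $\norm{F_t(x)-x}\le M=\int_1^\infty Ct^{-\delta}dt<\infty$ for all $t$ and $x$. Hence $\norm{F(x)-x}\le2M$.
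\end{proof}

To pass from volumes to points we use Hall's theorem in the following form. For a set $X$ of vertices of a graph, $\Gamma(X)$ denotes the set of their neighbours.

\begin{thm}[Hall, Rado \cite{Ra49}]\label{Hall}
Suppose that all degrees in a bipartite graph are finite, and that $\#X\le\#\Gamma(X)$ for every finite subset $X$ of either side. Then the graph has a perfect matching.
\end{thm}

\begin{lem}\label{matching}
Let $\beta>0$, and let $\mathcal{E}$ be a locally finite cover of $\R^d$ by compact sets whose pairwise intersections are null. Let $y\mapsto E_y$ be a map from a set $Y$ to $\mathcal{E}$ that takes each value $E$ exactly $\mu(E)/\beta^d$ times. Then there is a bijection $\Phi:Y\to\beta\Z^d$ with $\dist(\Phi(y),E_y)\le\beta\sqrt d$ for all $y$.
\end{lem}

\begin{proof}
Join $y\in Y$ to $z\in\beta\Z^d$ if $E_y$ meets the cube $Q_z=z+[0,\beta]^d$. All degrees are finite. For finite $X\subseteq Y$, the set $\bigcup_{y\in X}E_y$ has volume at least $\beta^d\#X$ and is covered by the cubes $Q_z$ with $z\in\Gamma(X)$. For finite $X\subseteq\beta\Z^d$, the set $\bigcup_{z\in X}Q_z$ has volume $\beta^d\#X$ and is covered by the members of $\mathcal{E}$ that meet it, whose total volume is $\beta^d\#\Gamma(X)$. In both cases $\#X\le\#\Gamma(X)$, so Theorem \ref{Hall} applies.
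\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $Y$ correspond to $\tau$, and put $\beta=\alpha^{-1/d}$. Since $\absolute{\lambda_2}<\lambda_1=\xi^d$, Proposition \ref{discrepancy} gives \eqref{eq:D} with some $\delta>0$. Take $\ell$ and the $L$-biLipschitz map $F$ from Proposition \ref{flow}. For $y\in Y$ let $E_y=F(T)$, where $T\in\tau_\ell$ is the ancestor of the tile in which $y$ was chosen. The sets $F(T)$ form a locally finite cover with null overlaps, and each occurs $N(T)=\mu(F(T))/\beta^d$ times. Since $F(y)\in E_y$, Lemma \ref{matching} gives a bijection $\Phi:Y\to\beta\Z^d$ with
\begin{equation}\label{eq:close}
\norm{\Phi(y)-F(y)}\le K=\beta\sqrt d+LR\xi^\ell\qquad\text{for all }y\in Y.
\end{equation}
Let $r>0$ be a lower bound for the distances in $Y$. For $y\ne y'$ write $a=\norm{y-y'}\ge r$ and $a'=\norm{\Phi(y)-\Phi(y')}\ge\beta$. By \eqref{eq:close},
\[a'\le La+2K\le(L+2K/r)\,a,\qquad a\le L(a'+2K)\le L(1+2K/\beta)\,a'.\]
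So $\beta^{-1}\Phi$ is a biLipschitz bijection from $Y$ onto $\Z^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
When $\absolute{\lambda_2}<\xi^{d-1}$, we may take $\delta>1$ in the preceding proof. Then $F$ is a bounded displacement, and by \eqref{eq:close} so is $\Phi$. The constant $\beta=\alpha^{-1/d}$ depends only on $H$. The Pisot case is included because $\xi^{d-1}\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Penrose}]
For the tiling by triangles, $\lambda_2=(3-\sqrt5)/2<1$ and Theorem \ref{main2} applies. In the versions with rhombi, or with kites and darts, each tile is a union of two triangles. The bijection for the triangles then gives the point $y$ of each tile two squares $Q_z$ at bounded distance from it. Let $E_y$ be their union, and apply Lemma \ref{matching} with $\sqrt2\beta$ in place of $\beta$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{flow} uses only that the tilings $\tau_m$ are nested, with null overlaps and with the size bounds given by $\rho$ and $R$. Moreover, $t^{-\delta}$ may be replaced on $I_m$ by $\varepsilon_m=\xi^{-md}\sup_{T\in\tau_m}\absolute{D(T)}$. The conditions $\delta>0$ and $\delta>1$ then become $\sum\varepsilon_m<\infty$ and $\sum\xi^m\varepsilon_m<\infty$. If $\tau_m$ is the grid of cubes of side $2^m$ and $N$ counts the points of a given net, the same argument therefore proves the criterion of \cite{BK02,ACG13} itself.
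\end{remark}

\end{document}
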